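# A product formula for affine Deligne–Lusztig varieties of GLₙ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimada showed that, for basic $b$ and $\lambda$ in four one-parameter families, the affine Deligne–Lusztig variety $X_\lambda(b)$ of $\mathrm{GL}_n$ is a disjoint union of products of a Drinfeld space and an affine space. We describe $X_\lambda(b)$ whenever $\lambda_2$ is smaller than every slope of $b$. This covers a full-dimensional cone of cocharacters, and $b$ need not be basic. The strata are direct products of Drinfeld spaces, a torus, an affine space and a Mirković–Vilonen intersection for $\mathrm{GL}_{n-1}$. For basic $b$ we determine exactly which $\lambda$ in this cone satisfy Shimada's conclusion. For every $n\ge4$ the answer contains a new infinite family.

## 1. Introduction

### 1.1. Notation

Let $F$ be a non-archimedean local field of any characteristic, with residue field $\mathbb F_q$ and uniformizer $\varpi$. Let $L$ be the completed maximal unramified extension, with ring of integers $\mathcal O$, residue field $k$, valuation $\mathrm{val}$ and Frobenius $\sigma$. As in [S1], all schemes are perfect. We work over $k$.

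Fix $n\ge2$ and $b\in \mathrm{GL}_n(L)$. Put $N=L^n$, $\Phi=b\sigma$ and $J=\mathrm{Aut}(N,\Phi)$. For lattices $M,M_1$, write $\mathrm{inv}(M,M_1)=\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ if $M_1=\bigoplus\mathcal O\varpi^{\lambda_i}x_i$ for some basis $(x_i)$ of $M$. The affine Deligne–Lusztig variety in the affine Grassmannian $\mathrm{Gr}$ is
$$X_\lambda(b)=\{M:\mathrm{inv}(M,\Phi M)=\lambda\}.$$

Put $\omega_j=(1^j,0^{n-j})$. The Drinfeld space $\Omega_Q^{r-1}$ is the complement of the $\mathbb F_Q$-rational hyperplanes in $\mathbb P^{r-1}$. It is the Coxeter Deligne–Lusztig variety of $\mathrm{GL}_r(\mathbb F_Q)$.

Let $N=N_1\oplus\dots\oplus N_l$ be the decomposition by slopes $s_1>\dots>s_l$. Let $h_p$ be the denominator of $s_p$, and write $\dim N_p=n_p=h_pr_p$. Then $J\cong\prod \mathrm{GL}_{r_p}(D_p)$ for division algebras $D_p$. Put
$$J_{\mathcal O}=\prod_p \mathrm{GL}_{r_p}(\mathcal O_{D_p}),\qquad \Delta_b=\mathbb G_m^{\,l-1}\times\prod_p\Omega^{r_p-1}_{q^{h_p}}.$$
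If $b$ is basic, that is $l=1$, then $\Delta_b$ is a single Drinfeld space.

### 1.2. Previous results

Building on Chan–Ivanov [CI], Shimada [S1] classified the cocharacters of *finite Coxeter type*. Up to duality and central cocharacters they are
$$m\omega_1\quad(m\ge1),\qquad m\omega_1+\omega_{n-1}\quad(m\ge2).$$
For these $\lambda$ and basic $b$, he proved that $X_\lambda(b)$ is a disjoint union of copies of $\Delta_b\times\mathbb A^c$. The other strongest results known to me are the following.

- Shimada [S2] determined the irreducible components for $n=3$ and basic $b$.
- Shimada [S3] stratified the closed variety $X_{\preceq\lambda}(b)$ by products of Deligne–Lusztig varieties and affine spaces, for $b$ basic and $\lambda$ of *positive Coxeter type*. For each $n\ge3$ these $\lambda$ form a finite list modulo the centre.
- At Iwahori level, He–Nie–Yu [HNY], Schremmer–Shimada–Yu [SSY] and Nie–Schremmer–Yu [NSY] treated elements of finite, positive and geometric Coxeter type. There the components form one $J$-orbit, and each is a Coxeter Deligne–Lusztig variety times copies of $\mathbb G_m$ and $\mathbb A^1$. For general elements, Deligne–Lusztig reduction [GH] gives a recursive decomposition into iterated fibrations.
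- For superbasic $b$, Viehmann [V1] decomposed $X_\lambda(b)$ into open subsets of affine spaces; see also [S4]. The main theorems of the recent papers [S5] and [Li] concern minuscule $\lambda$.
- The Chen–Zhu conjecture, proved in [N] and [ZZ], counts the $J$-orbits of irreducible components by Mirković–Vilonen cycles. It does not identify the components as varieties.

### 1.3. Results

Our hypothesis is
$$\sum_i\lambda_i=\mathrm{val}\det b,\qquad\text{and every slope of } b \text{ is }>\lambda_2. \tag{$\star$}$$
Put
$$\eta=(\lambda_2-\lambda_n,\dots,\lambda_2-\lambda_3,0)\in\mathbb Z^{n-1},\qquad e=\sum\eta_i,\qquad Y=X_{(\lambda_1-e,\lambda_2,\dots,\lambda_2)}(b).$$

Let $V_\eta$ be the irreducible representation of $\mathrm{GL}_{n-1}(\mathbb C)$ of highest weight $\eta$. In the affine Grassmannian $\mathrm{Gr}'$ of $\mathrm{GL}_{n-1}$, let $\mathrm{Gr}'_\eta=\{\Gamma:\mathrm{inv}(\mathcal O^{n-1},\Gamma)=\eta\}$. For $\delta\in\mathbb Z^{n-1}$, let $S_\delta\subset\mathrm{Gr}'$ consist of the column spans of lower triangular matrices with diagonal $(\varpi^{\delta_1},\dots,\varpi^{\delta_{n-1}})$. Put
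$$\mathrm{MV}_{\eta,\delta}=\mathrm{Gr}'_\eta\cap S_\delta,\qquad c(\delta)=\sum_{j=1}^{n-1}(n-j)\delta_j .$$

**Theorem A.** *Assume $(\star)$.*

1. *For some $d\ge0$ we have $Y\cong\coprod_{J/J_{\mathcal O}}\Delta_b\times\mathbb A^d$.*
2. *The map $\pi(M)=\sum_{j\ge0}(\varpi^{-\lambda_2}\Phi)^jM$ is a $J$-equivariant morphism $X_\lambda(b)\to Y$. The variety $X_\lambda(b)$ is partitioned into $J$-stable locally closed subvarieties $X^\delta$, indexed by the weights $\delta$ of $V_\eta$. There are isomorphisms over $Y$*
$$X^\delta\;\cong\;Y\times\mathbb A^{c(\delta)}\times\mathrm{MV}_{\eta,\delta}\;\cong\;\coprod_{J/J_{\mathcal O}}\Delta_b\times\mathbb A^{d+c(\delta)}\times\mathrm{MV}_{\eta,\delta}.$$
3. *For each integer $c$, the union of the $X^\delta$ with $c(\delta)=c$ is open and closed.*
4. *If every slope is $>\lambda_2+e$, then $X_\lambda(b)\cong Y\times Z_\eta$, where the variety $Z_\eta$ depends only on $F$ and $\eta$.*

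**Corollary.** *Assume $(\star)$. Over each connected component of $Y$ lie exactly $\dim V_\eta$ irreducible components of $X_\lambda(b)$. They are the closures of the subvarieties $\Delta_b\times\mathbb A^{d+c(\delta)}\times C$, where $C$ runs over the irreducible components of the $\mathrm{MV}_{\eta,\delta}$.*

**Theorem B.** *Let $n\ge3$, let $b$ be basic, and assume $(\star)$. Cocharacters are taken modulo $\mathbb Z\omega_n$.*

1. *Let $\lambda=m\omega_1+\omega_j$ with $2\le j\le n$, so that the slope condition reads $m+j>n$. Then $X_\lambda(b)$ is partitioned into $\binom{n-1}{j-1}$ locally closed $J$-stable subvarieties. Each is isomorphic to $\coprod_{J/J_{\mathcal O}}\Delta_b\times\mathbb A^c$, with the same $c$.*
2. *The scheme $X_\lambda(b)$ is isomorphic to a disjoint union of varieties $\Delta_b\times\mathbb A^c$ if and only if $\lambda$ is one of*
$$m\omega_1\ \ (m\ge1),\qquad m\omega_1+\omega_{n-1}\ \ (m\ge2),\qquad m\omega_1+\omega_2\ \ (m\ge n-1).$$

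Passing to dual lattices gives the corresponding statements when every slope is $<\lambda_{n-1}$.

### 1.4. What is new

Up to duality, the structure theorem of [S1] is the case of Theorem A in which $b$ is basic and $e\le1$. For basic $b$, our slope condition is the single inequality $n\lambda_2<\sum\lambda_i$. It holds for $\lambda+m\omega_1$ for *every* dominant $\lambda$ once $m$ is large. For each $b$, basic or not, every dominant $\eta$ with last entry $0$ occurs.

The new results are Theorem A(2)–(4), the Corollary and Theorem B. For $n\ge4$ the family $m\omega_1+\omega_2$ $(m\ge n-1)$ is in neither of the lists of [S1] and [S3]. So finite Coxeter type is not necessary for Shimada's conclusion. For example, for $\lambda=(4,1,0,0)$ the basic variety is a disjoint union of copies of $\mathbb A^5$.

Part A(1) is due to [CI] and [S1] for basic $b$, and its Iwahori analogue for general $b$ is covered by [HNY] and [NSY]. We reprove it because we need an explicit generator for the lattices in $Y$. The method of cyclic vectors and normalized generators comes from [dJO], [V2] and [CI]. The main new step, in §4, replaces $\Phi$ by a nilpotent operator through a rank-one correction, as in pole placement in control theory.

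The strict inequality in $(\star)$ is needed. Take $n\ge3$, $b=1$ and $\lambda=(1,0,\dots,0,-1)$. Then $Y$ is discrete, so A(2) and A(3) would make $X_\lambda(1)$ a disjoint union of affine spaces. But the non-rational sublattices of colength one in $\mathcal O^n$ give $\mathbb P^{n-1}\setminus\mathbb P^{n-1}(\mathbb F_q)\subset X_\lambda(1)$, which contains a projective line.

I make no classification claim outside $(\star)$ and its dual. The product decompositions are not claimed to be $J$-equivariant.

## 2. Preliminaries

Replacing $b$ by $\varpi^{-\lambda_2}b$, we assume from now on that **$\lambda_2=0$ and all slopes are positive**.

A vector $v$ of an isocrystal is *cyclic* if the $\Phi^jv$ span it. We use four standard facts.

**(F1) Newton polygons** ([K, Ch. 14]). Let $v$ be cyclic in an isocrystal of dimension $n'$ whose slopes are all $\ge s$. Write $\Phi^{n'}v=\sum_{j<n'}\alpha_j\Phi^jv$. Then $\mathrm{val}\,\alpha_j\ge(n'-j)s$, and $\mathrm{val}\,\alpha_0$ is the sum of the slopes with multiplicity.

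**(F2) Moore determinants.** Elements $x_1,\dots,x_r\in k$ are $\mathbb F_Q$-linearly independent if and only if $\det(x_i^{Q^{j-1}})_{1\le i,j\le r}\neq0$.

**(F3) Mirković–Vilonen intersections** ([MV], [NP]; [Z] in mixed characteristic). The variety $\mathrm{MV}_{\eta,\delta}$ is non-empty exactly when $\delta$ is a weight of $V_\eta$. It then has pure dimension $\sum_j(\frac n2-j)(\eta_j-\delta_j)$, and it has $\dim V_\eta(\delta)$ irreducible components.

**(F4) Reduced bases.** Take a basis $(y_i)$ of an $L$-vector space, divided into consecutive blocks, and real weights $w_i$. Order the *monomials* $\varpi^ty_i$ first by block, then by their weight $t+w_i$, then by $i$. Every vector has a unique expansion $\sum[x_{it}]\varpi^ty_i$ with Teichmüller *digits* $x_{it}\in k$. The *leading monomial* of a non-zero vector is the smallest monomial with a non-zero digit.

The leading monomials of a lattice $M$ form a set $\mathrm{lead}(M)=\{\varpi^ty_i:t\ge a_i\}$. Any basis of $M$ whose leading monomials have the form $\varpi^{a_i}y_i$ computes these $a_i$. For each $i$, the lattice $M$ contains a unique vector
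$$\varpi^{a_i}y_i+(\text{digits on monomials outside }\mathrm{lead}(M)).$$
These *reduced vectors* form a basis of $M$. The lattices with given $(a_i)$ form a locally closed cell, on which the digits of the reduced vectors are regular functions.

This is Gaussian elimination, and the digits are the usual coordinates on the cell. For one block the cell is an Iwahori orbit. For blocks of size one it is a semi-infinite orbit, and the reduced basis is the lower triangular *Hermite matrix* of $M$.

### Cyclic lattices

For cyclic $v\in N$ put $\Lambda_v=\bigoplus_{j=0}^{n-1}\mathcal O\Phi^jv$. By (F1),
$$\Phi^nv=\sum_{j<n}\alpha_j\Phi^jv\qquad\text{with all }\alpha_j\in\varpi\mathcal O. \tag{1}$$
Hence $\Lambda_v$ is $\Phi$-stable, $\Lambda_v/\Phi\Lambda_v\cong\mathcal O/\alpha_0$, and $\Lambda_v\in Y$.

**Lemma 1.** *Let $M$ be a lattice, and let $v\in M$ satisfy $M\subset\mathcal Ov+\Phi M$. Then $v$ is cyclic and $\sum_{j\ge0}\Phi^jM=\Lambda_v$.*

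*Proof.* The slopes are positive, so $\Phi^jM\to0$. Thus $\Lambda=\sum_{j\ge0}\mathcal O\Phi^jv$ is finitely generated, hence closed. Iterating the hypothesis gives $M\subset\Lambda+\Phi^jM$ for all $j$, so $M\subset\Lambda$. Hence $v$ is cyclic, and $\sum\Phi^jM=\Lambda=\Lambda_v$ by (1). ∎

Only $\lambda_1$ is positive, so every $M\in X_\lambda(b)$ contains such a $v$. This shows $\pi(M)\in Y$. The lemma also shows that every $\Lambda\in Y$ has the form $\Lambda_v$. Its *generators* $v$ are exactly the elements of $\Lambda\setminus(\varpi\Lambda+\Phi\Lambda)$.

**Lemma 2.** *A lattice $M$ lies in $X_\lambda(b)$ if and only if*
$$(\Phi M+\varpi M)/\varpi M\cong\bigoplus_{i=1}^{n-1}\mathcal O/\varpi^{1+\eta_i}.$$

*Proof.* If $\mathrm{inv}(M,\Phi M)=\mu$, the left side is $\bigoplus_{\mu_i\le0}\mathcal O/\varpi^{1-\mu_i}$. So the condition says that the non-positive entries of $\mu$ are exactly $\lambda_2,\dots,\lambda_n$. The remaining entry is then $\lambda_1$, because $\sum\mu_i=\mathrm{val}\det b$. ∎

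## 3. The base $Y$

**Proposition 3.** *Theorem A(1) holds. Moreover, each $\Lambda\in Y$ has a generator $v_0(\Lambda)$ that depends algebraically on $\Lambda$.*

*Proof.* **Step 1: gauges.** Fix an isoclinic part $N_p$. Write $s,h,r$ for $s_p,h_p,r_p$, and put $Q=q^h$ and $\tau=\varpi^{-hs}\Phi^h$.

A *gauge* on $N_p$ is an additive norm $w:N_p\to\frac1h\mathbb Z\cup\{\infty\}$ with $w(\Phi x)=w(x)+s$. The operators $\varpi$ and $\Phi$ shift degrees by $1$ and $s$. So all the spaces $\mathrm{gr}_t=\{w\ge t\}/\{w>t\}$, for $t\in\frac1h\mathbb Z$, have dimension $r$.

The lattice $\{w\ge0\}$ is mapped onto itself by $\tau$, so it is spanned by $\tau$-fixed vectors. Choose $\tau$-fixed vectors $u_1,\dots,u_r$ in it that give a basis of $\mathrm{gr}_0$. The vectors $\Phi^ju_i$, for $0\le j<h$, form a $w$-orthogonal basis of $N_p$, and the matrix of $\Phi$ in this basis does not depend on $w$. Therefore $J$ acts transitively on tuples $w=(w_p)$ of gauges, with stabilizers conjugate to $J_{\mathcal O}$.

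The monomials $\varpi^a\Phi^ju_i$ of weight $a+js=t$ give coordinates on $\mathrm{gr}_t$, on which $\tau$ acts by $Q$-th powers. Call $x\in N_p$ *admissible* if $w(x)=0$ and its coordinates in $\mathrm{gr}_0$ are $\mathbb F_Q$-independent. By (F2), this says that $w(x)=0$ and $x,\Phi x,\dots,\Phi^{n_p-1}x$ is an orthogonal basis. Conversely, by (F1), each cyclic $x$ is admissible for exactly one gauge, namely
$$w\Big(\sum_{j<n_p}c_j\Phi^jx\Big)=\min_j(\mathrm{val}\,c_j+js).$$

A vector $v=(v_p)\in N$ is cyclic exactly when all $v_p$ are, since sub-isocrystals respect the slope decomposition. Replacing $v$ by another generator of $\Lambda_v$ multiplies the classes of the $v_p$ in $\mathrm{gr}_0$ by a non-zero scalar, because $s_p>0$. So the gauges depend only on $\Lambda_v$. This gives a partition $Y=\bigsqcup_wY_w$ indexed by $J/J_{\mathcal O}$.

**Step 2: leading monomials.** Fix $w$. Apply (F4) with blocks $N_1,\dots,N_l$ and the bases and weights above, breaking ties by $i$. We claim that $\mathrm{lead}(\Lambda)$ is the same for all $\Lambda=\Lambda_v\in Y_w$.

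Its part in block $p$ is $\mathrm{lead}(\Lambda^{(p)})$, where $\Lambda^{(p)}$ is the projection of $\Lambda\cap(N_p\oplus\dots\oplus N_l)$ to $N_p$. Put $n'=n_1+\dots+n_{p-1}$. Let $P\in\mathcal O[\Phi]$ be the monic twisted polynomial of degree $n'$ that kills $v_1+\dots+v_{p-1}$, with $P=1$ if $p=1$. Division with remainder gives $\Lambda^{(p)}=\mathcal O[\Phi]\,Pv_p$.

By (F1) and $s_{p-1}>s_p$, we have $Pv_p=\Phi^{n'}x$, where $x$ has the same class in $\mathrm{gr}_0$ as $v_p$. Hence $\Lambda^{(p)}$ has the orthogonal basis $\Phi^jx$, for $n'\le j<n'+n_p$.

So $\mathrm{gr}_t\Lambda^{(p)}$ is spanned by those $\varpi^a\Phi^jx$ in this range with $a\ge0$ and $a+js=t$. These classes have the form $y,\tau y,\dots,\tau^{\epsilon-1}y$. Here $y$ has $\mathbb F_Q$-independent coordinates, and $\epsilon\le r$ depends only on $p$ and $t$. By (F2), their span projects isomorphically onto the first $\epsilon$ coordinates. Thus the leading monomials of weight $t$ in block $p$ are the first $\epsilon$ monomials of that weight. This proves the claim.

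Call the common set $\mathcal A$. It consists of monomials of weight $\ge0$ and omits only finitely many of them. Its only element of weight $0$ is the first basis vector $u$ of $N_1$.

**Step 3: coordinates.** Let $v_0(\Lambda)$ be the reduced vector of $\Lambda\in Y_w$ with leading monomial $u$. Its class in $\mathrm{gr}_0N_1$ is non-zero, so it is a generator, and all its components are admissible.

Conversely, consider a vector
$$u+(\text{digits on monomials of weight}\ge0\text{ outside }\mathcal A)$$
with admissible components. It generates a lattice in $Y_w$, and it is the reduced vector of that lattice with leading monomial $u$. The two constructions are mutually inverse morphisms.

Admissibility constrains only the digits of weight $0$. They range over $\Omega^{r_1-1}_{q^{h_1}}$ for $p=1$, and over $\mathbb G_m\times\Omega^{r_p-1}_{q^{h_p}}$ for $p>1$. Hence $Y_w\cong\Delta_b\times\mathbb A^d$.

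**Step 4: each $Y_w$ is open and closed.** Put $N_w^+=\bigoplus_p\{w_p\ge0\}$. By Step 2, every $\Lambda\in Y_w$ has the same colength $\ell$ in $N_w^+$, and $\ell$ does not depend on $w$.

Suppose $\Lambda_v\in Y_{w'}$ is contained in $N_w^+$ with colength $\ell$. Then $w_p(\Phi^jv_p)\ge js_p$, so $w\ge w'$ and $N_{w'}^+\subset N_w^+$. Comparing colengths gives $N_{w'}^+=N_w^+$. Applying the operators $\varpi^a\Phi^j$ gives $w=w'$. Thus $Y_w$ is defined in $Y$ by a closed condition.

A bounded subset of $\mathrm{Gr}$ contains only finitely many lattices $N_w^+$, because their summands are spanned by $\tau$-fixed vectors. So the closed cover $(Y_w)$ is locally finite, and each $Y_w$ is also open. ∎

## 4. Replacing Frobenius by a nilpotent operator

Fix a cyclic vector $v$ and put $\Lambda=\Lambda_v$. Let
$$H=\mathrm{span}_L(\Phi^{-1}v,\dots,\Phi^{-(n-1)}v),$$
so that $N=Lv\oplus H$. Let $\varphi$ be the linear form with kernel $H$ and $\varphi(v)=1$. Define a $\sigma$-linear map $E:N\to H$ and vectors $f_j$ by
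$$E(x)=\Phi x-\varphi(\Phi x)\,v,\qquad f_j=E^jv.$$

**Lemma 4.** *We have $E^n=0$ and $(\Phi-E)\Lambda\subset\varpi\mathcal Ov$. In particular $f_j\equiv\Phi^jv\pmod{\varpi\Lambda}$. The vectors $f_0,\dots,f_{n-1}$ form a basis of $\Lambda$, and $f_1,\dots,f_{n-1}$ form a basis of $H$.*

*Proof.* The map $E$ kills $\Phi^{-1}v$ and sends $\Phi^{-j}v$ to $\Phi^{-(j-1)}v$ for $2\le j\le n$. The vectors $\Phi^{-1}v,\dots,\Phi^{-n}v$ form a basis of $N$, so $E^n=0$.

For $j\ge1$, apply $\Phi^{j-n}$ to (1). This expresses $\Phi^jv$ through the $\Phi^iv$ with $1-n\le i<j$, with coefficients in $\varpi\mathcal O$. By induction, $\varphi(\Phi^jv)\in\varpi\mathcal O$ for all $j\ge1$. This proves the inclusion, and the other assertions follow. ∎

If $M$ is a lattice with $v\in M\subset\Lambda$, then $\varphi(M)=\mathcal O$. Hence $M=\mathcal Ov\oplus M'$, where $M'=M\cap H$.

**Lemma 5.** *If $v\in M\subset\Lambda$, then $M\in X_\lambda(b)$ if and only if the lattices $EM$ and $M'$ of $H$ satisfy $\mathrm{inv}(EM,M')=\eta$.*

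*Proof.* Lemma 4 gives $(\Phi-E)M\subset\varpi M$. Therefore
$$(\Phi M+\varpi M)/\varpi M=(EM+\varpi M)/\varpi M\cong(EM+\varpi M')/\varpi M'.$$
If $\mathrm{inv}(EM,M')=\xi\in\mathbb Z^{n-1}$, the last module is $\bigoplus_{\xi_i\ge0}\mathcal O/\varpi^{1+\xi_i}$. Now apply Lemma 2. ∎

In the basis $(f_j)$, the operator $E$ is the $\sigma$-linear shift. So the condition in Lemma 5 no longer involves $b$, and we now solve it.

Identify $H$ with $L^{n-1}$ using $f_1,\dots,f_{n-1}$. For a lower triangular matrix $g$, let $g^{[i]}$ be its upper left $i\times i$ block. Let $\mathrm{Her}(g)$ be the Hermite matrix of its column span. Taking upper left blocks commutes with products and with $\mathrm{Her}$.

Let $M'\subset H$ be any lattice, with Hermite matrix $g$, and let $M=\mathcal Ov\oplus M'$. We have $Ev=f_1$, and $E$ kills the last column of $g$. Hence $EM$ is the column span of
$$g^\sharp=\begin{pmatrix}1&0\\0&\sigma(g^{[n-2]})\end{pmatrix}.$$
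Put $\theta(M')=(g^\sharp)^{-1}g\,\mathcal O^{n-1}$. Then
$$\mathrm{inv}(EM,M')=\eta\iff\theta(M')\in\mathrm{Gr}'_\eta. \tag{2}$$

For $\delta\in\mathbb Z^{n-1}$ put $a_0=0$, $a_j=\delta_1+\dots+\delta_j$ and $a=(a_1,\dots,a_{n-1})$. Note that $\sum_ja_j=c(\delta)$.

**Lemma 6.** *The map $\theta$ is an isomorphism $S_a\to S_\delta$. If $\theta(M')\subset\mathcal O^{n-1}$, then $0\le a_1\le\dots\le a_{n-1}$, and column $j$ of $g$ is divisible by $\varpi^{a_j}$.*

*Proof.* The diagonal entries show that $\theta(S_a)\subset S_\delta$.

Let $\Gamma\in S_\delta$ have Hermite matrix $\gamma$. The equation $\theta(M')=\Gamma$ means $g=\mathrm{Her}(g^\sharp\gamma)$. On upper left blocks it reads
$$g^{[i]}=\mathrm{Her}\left(\begin{pmatrix}1&0\\0&\sigma(g^{[i-1]})\end{pmatrix}\gamma^{[i]}\right),\qquad 1\le i\le n-1,$$
where $g^{[0]}$ is empty. These equations define the matrices $g^{[i]}$ recursively. By induction, each is the upper left block of the next. So there is exactly one solution $g$. It has diagonal $(\varpi^{a_i})$, and it depends algebraically on $\Gamma$ by (F4).

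Now suppose that $\beta=(g^\sharp)^{-1}g$ is integral. Its diagonal is $(\varpi^{\delta_j})$, so all $\delta_j\ge0$. We prove $\mathrm{val}\,g_{ij}\ge a_j$ by induction on $i$. The statement for row $i-1$ gives $\mathrm{val}\,g^\sharp_{it}\ge a_{t-1}$ for $2\le t\le i$, and this inequality is clear for $t=1$. In the sum
$$g_{ij}=\sum_{t=j}^ig^\sharp_{it}\beta_{tj},$$
the term $t=j$ has valuation at least $a_{j-1}+\delta_j=a_j$. Each term with $t>j$ has valuation at least $a_{t-1}\ge a_j$. ∎

**Proposition 7.** *The map $M\mapsto\theta(M\cap H)$ is a bijection*
$$\{M\in X_\lambda(b):v\in M\subset\Lambda\}\longrightarrow\mathrm{Gr}'_\eta.$$
*If $M$ corresponds to a point of $\mathrm{MV}_{\eta,\delta}$, then:*

- *(i) the elementary divisors of $M$ in $\Lambda$ have exponents $0=a_0\le a_1\le\dots\le a_{n-1}=e$;*
- *(ii) for any generator $v_0$ of $\Lambda$, we have $\mathrm{lead}(M)=\{\varpi^t\Phi^jv_0:t\ge a_j\}$ with respect to the basis $(\Phi^jv_0)_{0\le j<n}$, taken as one block with all weights $0$;*
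- *(iii) $\varpi^e\Lambda$ is the largest $\Phi$-stable sublattice of $M$.*

*Proof.* By Lemmas 5 and 6 and (2), the map is well defined and injective.

Let $\Gamma\in\mathrm{MV}_{\eta,\delta}$ and $M=\mathcal Ov\oplus\theta^{-1}(\Gamma)$. All $\eta_i\ge0$, so $\Gamma\subset\mathcal O^{n-1}$. By Lemma 6, $M$ has a basis
$$\varpi^{a_j}f'_j\quad(0\le j<n),\qquad f'_j\in f_j+\sum_{i>j}\mathcal Of_i.$$
In particular $M\subset\Lambda$, so $M\in X_\lambda(b)$ by Lemma 5 and (2). This proves surjectivity. It also proves (i), since $a_{n-1}=\sum\delta_j=e$.

The image of $\Phi^j\Lambda$ in $\Lambda/\varpi\Lambda$ is spanned by the $f'_i$ with $i\ge j$. It is also spanned by the $\Phi^iv_0$ with $j\le i<n$. So $f'_j$ has leading monomial $\Phi^jv_0$, which proves (ii).

By (i), $\varpi^e\Lambda\subset M$. Let $x\in\varpi^t\Lambda\setminus\varpi^{t+1}\Lambda$ belong to a $\Phi$-stable sublattice of $M$. The map $\Phi$ acts on $\Lambda/\varpi\Lambda$ as the shift, so some $\Phi^ix$ with $i\ge0$ has leading monomial $\varpi^t\Phi^{n-1}v_0$. Then (ii) gives $t\ge e$. This proves (iii). ∎

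## 5. Proof of Theorem A and the Corollary

Part (1) is Proposition 3. By Lemma 1, Proposition 7 applies to every $M\in X_\lambda(b)$, with $\Lambda=\pi(M)$.

**The map $\pi$ is a morphism.** Consider the closed subscheme
$$Z=\{(M,\Lambda)\in X_\lambda(b)\times\mathrm{Gr}:\ \Phi\Lambda\subset\Lambda,\ \ \varpi^e\Lambda\subset M\subset\Lambda\}.$$
It is perfectly proper over $X_\lambda(b)$, and it contains all pairs $(M,\pi(M))$.

If $(M,\Lambda)\in Z$, then $\pi(M)\subset\Lambda$. Also $\varpi^e\Lambda\subset\varpi^e\pi(M)$ by Proposition 7(iii). So $\Lambda=\pi(M)$.

Thus $Z\to X_\lambda(b)$ is perfectly proper and bijective on $k$-points, hence a universal homeomorphism. A universal homeomorphism of perfect schemes is an isomorphism [BS, Lemma 3.8]. So $\pi$ is a morphism, and it is clearly $J$-equivariant.

**Part (2).** For a weight $\delta$ of $V_\eta$, define
$$X^\delta=\{M\in X_\lambda(b):\mathrm{inv}(\pi(M),M)=(a_{n-1},\dots,a_1,0)\}.$$
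These subsets are $J$-stable and locally closed. By Proposition 7(i) and (F3), they partition $X_\lambda(b)$.

For $\Lambda\in Y$ and $x=(x_{jt})\in\mathbb A^{c(\delta)}$, put
$$v(\Lambda,x)=v_0(\Lambda)+\sum_{j=1}^{n-1}\ \sum_{0\le t<a_j}[x_{jt}]\,\varpi^t\Phi^jv_0(\Lambda).$$
This is a generator of $\Lambda$. By Proposition 7(ii) and (F4), each $M\in X^\delta$ contains $v(\pi(M),x)$ for exactly one $x$. By Proposition 7, the lattices $M\in X^\delta$ with a given pair $(\Lambda,x)$ correspond bijectively to the points of $\mathrm{MV}_{\eta,\delta}$. We obtain a bijection over $Y$:
$$Y\times\mathbb A^{c(\delta)}\times\mathrm{MV}_{\eta,\delta}\longrightarrow X^\delta,\qquad(\Lambda,x,\Gamma)\longmapsto(f_0,\dots,f_{n-1})\cdot\big(\mathcal O\oplus\theta^{-1}(\Gamma)\big).$$
Here the $f_j$ are formed from $v=v(\Lambda,x)$.

It remains to check that this map and its inverse are morphisms. The basis $(f_j)$ depends algebraically on $(\Lambda,x)$. Indeed, it is built using $\Phi^{\pm1}$ and the inverse of the invertible matrix $(v,\Phi^{-1}v,\dots,\Phi^{1-n}v)$, and $\sigma$ is invertible over perfect rings. With Lemma 6, this shows that the map is a morphism.

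For the inverse, $\Lambda=\pi(M)$ is algebraic in $M$. In the basis $(\Phi^jv_0(\Lambda))$, the lattice $M$ lies in one fixed cell, so $x$ is algebraic by (F4). In the basis $(f_j)$ we have $M=\mathcal O\oplus M'$ with $M'\in S_a$, so $\Gamma=\theta(M')$ is algebraic. This proves (2).

**Part (3).** On $X^\delta$, the length of $\pi(M)/M$ is $c(\delta)$. This length is locally constant on $X_\lambda(b)$, because $\pi$ is a morphism and the valuation of the determinant is locally constant on $\mathrm{Gr}$.

**Part (4).** Identify each $\Lambda\in Y$ with $\mathcal O^n$ by the basis $(\Phi^jv_0(\Lambda))$. Let $E_0$ be the nilpotent $\sigma$-linear shift on $\mathcal O^n$. If all slopes exceed $e$, then (F1) gives $(\Phi-E_0)\Lambda\subset\varpi^{e+1}\Lambda$. So whenever $\varpi^e\Lambda\subset M\subset\Lambda$, we have $\Phi M+\varpi M=E_0M+\varpi M$. Lemma 2 now gives $X_\lambda(b)\cong Z\cong Y\times Z_\eta$, where
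$$Z_\eta=\Big\{M:\ \varpi^e\mathcal O^n\subset M\subset\mathcal O^n,\ \ (E_0M+\varpi M)/\varpi M\cong\bigoplus_i\mathcal O/\varpi^{1+\eta_i}\Big\}.\qquad∎$$

**Proof of the Corollary.** By (F3), $X^\delta$ has pure dimension
$$\dim Y+\sum_j(n-j)\delta_j+\sum_j\Big(\frac n2-j\Big)(\eta_j-\delta_j)=\dim Y+\sum_j(n-j)\eta_j. \tag{3}$$
This does not depend on $\delta$. So the irreducible components of $\pi^{-1}(Y_w)$ are exactly the closures of the irreducible components of its finitely many strata. Their number is $\sum_\delta\dim V_\eta(\delta)=\dim V_\eta$. ∎

## 6. Proof of Theorem B

Here $\Delta_b=\Omega_Q^{r-1}$ with $r=r_1$ and $Q=q^{h_1}$. The cocharacters $m\omega_1+\omega_{n-e}$ with $0\le e\le n-2$ are exactly those for which
$$\eta=(1^e,0^{n-1-e}).$$
For them the slope condition reads $m>e$.

**Part (1).** The weights $\delta$ are the $\binom{n-1}{e}$ permutations of $\eta$. The varieties $\mathrm{MV}_{\eta,\delta}$ are the Schubert cells of an ordinary Grassmannian, hence affine spaces. The claim follows from Theorem A(2) and formula (3).

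**Part (2), sufficiency.** The three families are the cases $e=0$, $e=1$ and $e=n-2$. In each case $\delta\mapsto c(\delta)$ is injective on the permutations of $\eta$. By Theorem A(3), every $X^\delta$ is open and closed. Now apply part (1).

**Part (2), necessity.** Suppose that $X_\lambda(b)$ is a disjoint union of varieties $\Delta_b\times\mathbb A^c$. By the Corollary, the open and closed subscheme $\pi^{-1}(Y_w)$ consists of $\dim V_\eta$ of them. Compute its compactly supported Euler characteristic in this way and by Theorem A(2). This gives
$$\dim V_\eta\cdot\chi(\Delta_b)=\chi(\mathrm{Gr}'_\eta)\cdot\chi(\Delta_b).$$
We have $\chi(\Delta_b)=\prod_{i=1}^{r-1}(1-Q^i)\ne0$. The decomposition into Iwahori orbits shows that $\chi(\mathrm{Gr}'_\eta)$ is the number of permutations of $\eta$. Hence all weights of $V_\eta$ are permutations of $\eta$, which forces $\eta=(1^e,0^{n-1-e})$.

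It remains to exclude $2\le e\le n-3$. In that range we can choose two permutations of $\eta$ of the form
$$\delta=(1,0,0,1,\delta_5,\dots,\delta_{n-1}),\qquad\delta'=(0,1,1,0,\delta_5,\dots,\delta_{n-1}).$$
For $\delta$ we have $(a_0,\dots,a_4)=(0,1,1,1,2)$. Fix a cyclic vector $v$ with $\Lambda_v\in Y_w$, and use the notation of §4. For $t\in k$ let $M_t=\mathcal Of_0\oplus M'_t$, where
$$M'_t=\big\langle\varpi f_1,\ \varpi f_2,\ \varpi f_3+[t]f_1,\ \varpi^2f_4,\ \varpi^{a_j}f_j\ (5\le j<n)\big\rangle.$$
Then
$$EM_t=\big\langle f_1,\ \varpi f_2,\ \varpi f_3,\ \varpi f_4+[t^q]f_2,\ \varpi^{a_{j-1}}f_j\ (5\le j<n)\big\rangle.$$
These bases show that $\varpi EM_t\subset M'_t\subset EM_t$, and that $M'_t$ has colength $e$ in $EM_t$. By Lemma 5, $t\mapsto M_t$ is a morphism $\mathbb A^1\to X_\lambda(b)$, and $\pi(M_t)=\Lambda_v$.

Clearly $M_0\in X^\delta$. For $t\neq0$, the sublattice $\langle\varpi f_1,\varpi f_3+[t]f_1\rangle$ of $\langle f_1,f_3\rangle$ has elementary divisors $1$ and $\varpi^2$. So the exponents of $M_t$ in $\Lambda_v$ are $(0,0,1,2,2,a_5,\dots,a_{n-1})$, and $M_t\in X^{\delta'}$.

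By the Corollary, the closures of $X^\delta\cap\pi^{-1}(Y_w)$ and $X^{\delta'}\cap\pi^{-1}(Y_w)$ are distinct irreducible components of $X_\lambda(b)$. Both contain $M_0$. This is impossible in a disjoint union of irreducible varieties. Hence $e\in\{0,1,n-2\}$. ∎

## References

- [BS] B. Bhatt, P. Scholze, *Projectivity of the Witt vector affine Grassmannian*, Invent. Math. 209 (2017).
- [CI] C. Chan, A. Ivanov, *Affine Deligne–Lusztig varieties at infinite level*, Math. Ann. (2021); arXiv:1811.11204.
- [dJO] A. J. de Jong, F. Oort, *Purity of the stratification by Newton polygons*, J. Amer. Math. Soc. 13 (2000).
- [GH] U. Görtz, X. He, *Dimensions of affine Deligne–Lusztig varieties in affine flag varieties*, Doc. Math. 15 (2010).
- [HNY] X. He, S. Nie, Q. Yu, *Affine Deligne–Lusztig varieties with finite Coxeter parts*, Algebra Number Theory 18 (2024).
- [K] K. Kedlaya, *p-adic Differential Equations*, Cambridge University Press, 2010.
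- [Li] Z. Li, *On the geometry of certain non-basic affine Deligne–Lusztig varieties*, arXiv:2605.30929.
- [MV] I. Mirković, K. Vilonen, *Geometric Langlands duality and representations of algebraic groups over commutative rings*, Ann. of Math. 166 (2007).
- [N] S. Nie, *Irreducible components of affine Deligne–Lusztig varieties*, arXiv:1809.03683.
- [NP] B. C. Ngô, P. Polo, *Résolutions de Demazure affines et formule de Casselman–Shalika géométrique*, J. Algebraic Geom. 10 (2001).
- [NSY] S. Nie, F. Schremmer, Q. Yu, *Lifting Deligne–Lusztig reduction and geometric Coxeter type elements*, arXiv:2507.18453.
- [S1] R. Shimada, *On some simple geometric structure of affine Deligne–Lusztig varieties for GLₙ*, arXiv:2204.10799.
- [S2] R. Shimada, *Geometric structure of affine Deligne–Lusztig varieties for GL₃*, arXiv:2102.09169.
- [S3] R. Shimada, *Basic loci of positive Coxeter type for GLₙ*, arXiv:2402.13216.
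- [S4] R. Shimada, *Semi-modules and crystal bases via affine Deligne–Lusztig varieties*, arXiv:2212.12855.
- [S5] R. Shimada, *On 𝕁-strata with parahoric stabilizers in affine Deligne–Lusztig varieties*, arXiv:2606.03062.
- [SSY] F. Schremmer, R. Shimada, Q. Yu, *Affine Deligne–Lusztig varieties of positive Coxeter type*, arXiv:2312.02630.
- [V1] E. Viehmann, *The dimension of some affine Deligne–Lusztig varieties*, Ann. Sci. École Norm. Sup. 39 (2006).
- [V2] E. Viehmann, *Moduli spaces of p-divisible groups*, J. Algebraic Geom. 17 (2008).
- [Z] X. Zhu, *Affine Grassmannians and the geometric Satake in mixed characteristic*, Ann. of Math. 185 (2017).
- [ZZ] R. Zhou, Y. Zhu, *Twisted orbital integrals and irreducible components of affine Deligne–Lusztig varieties*, Camb. J. Math. 8 (2020).
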